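\documentclass[12pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\F}{{\cal F}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\leg}{\le_{\mathrm{Gale}}}
\newcommand{\lei}{\le_{\mathrm{int}}}

\begin{document}
\title{Monomial labelings of pure shifted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Samper proposed a refinement of Stanley's conjecture on matroid $h$-vectors and stated, as the concluding theorem of his paper on quasi-matroidal classes, that it holds for pure shifted complexes. We replace his recursive construction by a closed formula and verify it in a few lines, without induction. This proves every assertion of that theorem but one, namely that divisibility extends the internal order. That assertion is false, already for the uniform matroid of rank three on five elements. We show that our formula satisfies it whenever any labeling does, and that it always satisfies the consequence of it that is needed for Stanley's conjecture.
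\end{abstract}

\section{Introduction}

A shelling of a simplicial complex expresses each entry of the $h$-vector as a number of facets. The same entry also counts the monomials of a given degree in some multicomplex, and one would like to match the facets with the monomials by a rule that respects the structure of the complex. Much of the interest in such rules comes from the following problem; see \cite{Oh} for recent work on it.

\begin{conj}[\cite{Stanley}]\label{conj:Stanley}
For every matroid there is a pure multicomplex with exactly $h_i$ monomials of degree $i$ for each $i$.
\end{conj}

Klee and Samper \cite{KS} strengthened this conjecture by prescribing how many monomials of each degree should have a given support. Samper \cite[Conjecture 7.4]{Samper} went further. Working in a class of ordered complexes that includes matroids and pure shifted complexes, he asked for one monomial per basis, with prescribed degree and support, such that divisibility lies between the internal order of Las Vergnas \cite{LV} and the Gale order. His paper culminates in the statement that this is possible for all pure shifted complexes \cite[Theorem 7.7]{Samper}. The argument there encodes bases as partitions, builds the monomials by recursion on Durfee squares, and treats closure under division by a second induction with two cases. Throughout, we refer to the arXiv version of August 2016; we have not compared it with later versions.

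For shifted complexes, the main difficulty is the condition on supports. The bijection of Bj\"orner, Frankl and Stanley \cite{BFS}, in the form given by Adiprasito, Bj\"orner and Goodarzi \cite{ABG}, turns a pure shifted complex into a multicomplex with the right degrees, but not the right supports. Schweig \cite{Schweig} proved Conjecture~\ref{conj:Stanley} for lattice path matroids, which include the shifted ones. We know of no argument other than Samper's that addresses his finer conditions for all pure shifted complexes.

The goal of this paper is to give a simpler proof of Samper's theorem. The theorem cannot be proved exactly as printed, because one of its clauses is false. Our results are as follows.
\begin{compactitem}
\item A product formula gives a multicomplex that satisfies all the other clauses, for every pure shifted complex (Theorem~\ref{thm:main}). The proof needs no partitions, no recursion and no induction.
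\item The clause on the internal order fails for the uniform matroid of rank $3$ on $5$ elements, whatever labeling is used (Theorem~\ref{thm:false}).
\item Our formula satisfies that clause for every shifted complex on which it can be satisfied. These are the complexes that avoid one explicit basis (Corollary~\ref{cor:exact}).
\item For every pure shifted complex, divisibility and the internal order have the same maximal elements (Theorem~\ref{thm:max}). This is all that the application to Stanley's conjecture requires.
\end{compactitem}

The bijection behind the formula is a variant of an old device for counting multisets, in which the extra elements of a set mark the places where a sorted word repeats a letter. We recall it from Golomb \cite{Golomb} and claim no credit for it. Our contribution is the observation that it has the prescribed degrees and supports and carries divisibility into the Gale order. No result of \cite{Samper} is used in the proofs.

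Section~2 fixes notation and recalls the conditions to be proved. Section~3 contains the construction and its proof. Section~4 deals with the internal order, and Section~5 closes with a question and some remarks.

\section{Preliminaries}

Let $\Psi=(E,\Delta)$ be a pure simplicial complex on a finite totally ordered set $E$, which we identify with $[n]=\{1,\dots,n\}$. Its facets are called \emph{bases}, and their common size $d$ is the \emph{rank}. A \emph{vertex} is an element of some basis. For $A\subseteq E$, the \emph{restriction} $\Psi|_A$ consists of the faces contained in $A$. The $h$-vector is given by
\[
\sum_i h_ix^i=\sum_{I\in\Delta}x^{|I|}(1-x)^{d-|I|}.
\]
In small examples we write $134$ for $\{1,3,4\}$.

The \emph{Gale order} on $d$-sets is defined by $\{b_1<\dots<b_d\}\leg\{b'_1<\dots<b'_d\}$ if $b_i\le b'_i$ for all $i$. Equivalently,
\begin{equation}\label{eq:gale}
B\leg B'\iff |B\cap[t]|\ge|B'\cap[t]|\ \text{ for all }t.
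\end{equation}
The complex is \emph{shifted} if replacing an element of a basis by a smaller element outside that basis always gives a basis. This amounts to saying that the bases form an order ideal in the Gale order on the $d$-subsets of $[n]$. The lexicographically first basis is then $B_0=[d]$.

An element $b$ of a basis $B$ is \emph{internally passive} if $(B\setminus\{b\})\cup\{b'\}$ is a basis for some $b'<b$ with $b'\notin B$. These elements form the set $IP(B)$. The \emph{internal order} $\Int(\Psi)$ is given by $B\lei B'$ if $IP(B)\subseteq IP(B')$.

A \emph{multicomplex} is a finite set of monomials that contains all divisors of its members. It is \emph{pure} if its maximal members have equal degree. The \emph{support} of a monomial $m$ is $\{v : x_v\mid m\}$.

Theorem 7.7 of \cite{Samper} asserts that one can assign a multicomplex $\F(\Psi)$ to each pure shifted complex so that the following hold. The numbering is Samper's, with his third condition split into its two halves.
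\begin{compactitem}
\item[(i)] The variables occurring in $\F(\Psi)$ are the $x_v$ with $v$ a vertex outside $B_0$.
\item[(ii)] There is a bijection $B\mapsto m_B$ from the bases to $\F(\Psi)$ such that $m_B$ has degree $|IP(B)|$ and support $B\setminus B_0$.
\item[(iii-G)] If $m_B\mid m_{B'}$, then $B\leg B'$.
\item[(iii-I)] If $B\lei B'$, then $m_B\mid m_{B'}$.
\item[(iv)] If $B_0\subseteq A\subseteq E$, then $\F(\Psi|_A)\subseteq\F(\Psi)$.
\end{compactitem}

From now on $\Psi$ is pure and shifted of rank $d$, and $a(B)$ denotes the least positive integer not in $B$. An element $b\in B$ has a smaller element outside $B$ exactly when $b>a(B)$, and then shiftedness allows the exchange. Hence we have the well-known description
\begin{equation}\label{eq:IP}
IP(B)=\{b\in B: b>a(B)\},\qquad |IP(B)|=d+1-a(B).
\end{equation}
In particular, $IP(B)$ determines $B$.

\section{The multicomplex of a shifted complex}

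\begin{defn}\label{def:m}
For a $d$-subset $B$ of $[n]$, write
\[
[d]\setminus B=\{a_1<\dots<a_k\},\qquad B\setminus[d]=\{v_1<\dots<v_k\},\qquad a_{k+1}=d+1,
\]
and set
\begin{equation}\label{eq:m}
m_B=\prod_{j=1}^k x_{v_j}^{\,a_{j+1}-a_j}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
For every pure shifted complex $\Psi$, the set $\F(\Psi)=\{m_B: B\text{ is a basis}\}$ is a multicomplex satisfying {\rm(i)}, {\rm(ii)}, {\rm(iii-G)} and {\rm(iv)}.
\end{thm}

\begin{proof}
Take a row of cells numbered $1,\dots,d$. Given a monomial of degree at most $d$ in $x_{d+1},\dots,x_n$, write its indices, with multiplicity, as a weakly increasing word that ends in cell $d$, one letter per cell. Formula \eqref{eq:m} says that the word of $m_B$ has distinct letters $v_1,\dots,v_k$, and that these first appear in cells $a_1,\dots,a_k$. Every word determines, and is determined by, its distinct letters and the cells where they first appear. So $B\mapsto m_B$ is a bijection from the $d$-subsets of $[n]$ onto all such monomials. Moreover,
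\begin{align*}
|[t]\setminus B|&=\text{the number of distinct letters in cells }1,\dots,t &&(t\le d),\\
|B\setminus[t]|&=\text{the number of distinct letters greater than }t &&(t\ge d).
\end{align*}
Passing to a divisor erases some letters and slides the others to the right, which cannot increase either number. By \eqref{eq:gale}, $m_B\mid m_{B'}$ therefore implies $B\leg B'$. This is (iii-G). Since the bases form an order ideal in the Gale order, it also shows that $\F(\Psi)$ is a multicomplex.

The support of $m_B$ is $B\setminus B_0$, and its degree telescopes to $d+1-a_1=|IP(B)|$ by \eqref{eq:IP}. This gives (i) and (ii).

Finally, let $A\supseteq B_0$. The elements of a basis that lie outside $A$ can be exchanged for unused elements of $B_0$, which are smaller. So $\Psi|_A$ is pure and shifted, and its bases are the bases of $\Psi$ contained in $A$. Formula \eqref{eq:m} depends only on $B_0$, $B$ and the order of their elements, and (iv) follows.
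\end{proof}

\begin{ex}\label{ex:seven}
Let $d=7$ and $B=\{2,4,6,9,10,13,14\}$. The elements of $[7]$ missing from $B$ are $1,3,5,7$, so $m_B=x_9^2x_{10}^2x_{13}^2x_{14}$. The words of $m_B$ and of $m_B/x_{14}$ are shown below, with first occurrences in bold.
\[
\begin{array}{r|ccccccc}
\text{cell}&1&2&3&4&5&6&7\\ \hline
m_B&\mathbf{9}&9&\mathbf{10}&10&\mathbf{13}&13&\mathbf{14}\\
m_B/x_{14}& &\mathbf{9}&9&\mathbf{10}&10&\mathbf{13}&13
\end{array}
\]
The second word belongs to $\{1,3,5,7,9,10,13\}$, which is below $B$ in the Gale order.
\end{ex}

\section{The internal order}

It remains to discuss (iii-I). We first show that it can fail, then determine exactly when it does, and finally prove a substitute that always holds.

\subsection{A counterexample}

\begin{thm}\label{thm:false}
Let $\Psi$ be the pure shifted complex whose bases are all the $3$-subsets of $[5]$. No multicomplex satisfies both {\rm(ii)} and {\rm(iii-I)} for $\Psi$. Thus Theorem 7.7 and Conjecture 7.4 of {\rm\cite{Samper}} are false as stated.
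\end{thm}

\begin{proof}
By \eqref{eq:IP}, $IP(134)=34$, $IP(135)=35$ and $IP(345)=345$. Condition (ii) forces $m_{134}=x_4^2$ and $m_{135}=x_5^2$, and it forces $m_{345}$ to have degree $3$. Condition (iii-I) makes $x_4^2x_5^2$ divide $m_{345}$, a contradiction.
\end{proof}

\begin{rem}
Giving up the prescribed supports does not help. The $h$-vector here is $(1,2,3,4)$, so any multicomplex with the right degrees has two variables, and a cubic monomial has at most two quadratic divisors. But $345$ lies above $134$, $135$ and $145$ in $\Int(\Psi)$.

Reversing the implication in (iii-I) does not help either. Under (ii), the monomial $m_{245}$ has two quadratic divisors, whereas $145$ is the only basis with two passive elements below $245$ in $\Int(\Psi)$.
\end{rem}

\subsection{Where the condition can hold}

For a basis $B$ and $b\in IP(B)$, let $B^b$ be the basis $(B\setminus\{b\})\cup\{a(B)\}$.

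\begin{lemma}\label{lemma:covers}
Let $B\ne B_0$ be a basis and let $a=a(B)$. If $a+1\in B$, then $B^{a+1}$ is the only basis covered by $B$ in $\Int(\Psi)$. Otherwise the bases covered by $B$ are the $B^b$ with $b\in IP(B)$. Each covered basis has $|IP(B)|-1$ passive elements.
\end{lemma}

\begin{proof}
For each listed $b$ we have $a(B^b)=a+1$, so $IP(B^b)=IP(B)\setminus\{b\}$ by \eqref{eq:IP}, and $B$ covers $B^b$. Conversely, suppose $IP(C)\subsetneq IP(B)$. Then $a(C)\ge a+1$, so $a+1\notin IP(C)$. Hence $IP(B)\setminus IP(C)$ contains a listed element $b$, and $C\lei B^b$.
\end{proof}

\begin{defn}
A basis $B$ is \emph{obstructed} if $a(B)+1\notin B$ and $IP(B)\cap B_0\neq\emptyset$.
\end{defn}

The next theorem says that \eqref{eq:m} respects the lower covers of every basis at which this is possible.

\begin{thm}\label{thm:local}
Let $B$ be a basis.
\begin{compactenum}
\item[i.] If $B$ is not obstructed, then the labeling \eqref{eq:m} satisfies $m_C\mid m_B$ for every $C$ covered by $B$ in $\Int(\Psi)$.
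\item[ii.] If $B$ is obstructed, then no labeling satisfying {\rm(ii)} has this property.
\end{compactenum}
\end{thm}

\begin{proof}
Let $a=a(B)$, and note that $B\setminus B_0\subseteq IP(B)$ by \eqref{eq:IP}.

For part i, suppose first that $IP(B)\cap B_0=\emptyset$. Then the degree of $m_B$ equals the size of its support, so $m_B=\prod_{b\in IP(B)}x_b$. The same holds for every $C\lei B$, and so $m_C\mid m_B$. Otherwise $a+1\in B$, and $a+1\le d$ because $IP(B)$ meets $B_0$. By Lemma~\ref{lemma:covers}, $C=B^{a+1}$. Passing from $B$ to $C$ raises $a_1$ by one and changes nothing else in Definition~\ref{def:m}. Hence $m_C=m_B/x_{v_1}$.

For part ii, $B$ covers $|IP(B)|$ bases, whose monomials are distinct and have degree $\deg m_B-1$. But $m_B$ has only $|B\setminus B_0|<|IP(B)|$ divisors of that degree.
\end{proof}

\begin{cor}\label{cor:exact}
For a pure shifted complex $\Psi$ of rank $d$, the following are equivalent.
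\begin{compactenum}
\item[a.] Some multicomplex satisfies {\rm(ii)} and {\rm(iii-I)}.
\item[b.] The multicomplex of Theorem~\ref{thm:main} satisfies all five conditions of Section~2.
\item[c.] Either $d\le2$, or $T_d=[d-3]\cup\{d,d+1,d+2\}$ is not a basis.
\end{compactenum}
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:local}, each of a and b is equivalent to the absence of obstructed bases. If $d\ge3$ and $T_d$ is a basis, then it is obstructed, since $a(T_d)=d-2$, $d-1\notin T_d$ and $d\in IP(T_d)$.

Conversely, let $B$ be obstructed and let $a=a(B)$. Then $B$ omits $a$ and $a+1$ and contains a larger element of $[d]$. So $B$ omits two elements of $[d-1]$. It follows that $d\ge3$ and that the three largest elements of $B$ are at least $d$, $d+1$ and $d+2$. Thus $T_d\leg B$, and $T_d$ is a basis.
\end{proof}

\subsection{Maximal elements and Stanley's conjecture}

In the deduction of Stanley's conjecture in \cite[Theorem 7.5]{Samper}, condition (iii-I) serves only to ensure that maximal monomials come from maximal elements of $\Int(\Psi)$. We show that this holds for \eqref{eq:m} without exception. Two standard facts are needed, and we include their proofs.

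\begin{lemma}\label{lemma:standard}
If $B\lei B'$, then $B\leg B'$. Also, $\sum_i h_ix^i=\sum_B x^{|IP(B)|}$, where $B$ runs over the bases.
\end{lemma}

\begin{proof}
For a face $I$, let $\widehat I$ be $I$ together with the $d-|I|$ smallest elements outside $I$. This set is below every basis containing $I$ in the Gale order, so it is a basis. By \eqref{eq:IP}, a basis $B$ satisfies $IP(B)\subseteq I\subseteq B$ if and only if $B=\widehat I$. Taking $I=IP(B)$ gives the first claim. It also follows that the intervals $[IP(B),B]$ partition $\Delta$, and each contributes $x^{|IP(B)|}$ to the $h$-polynomial.
\end{proof}

\begin{thm}\label{thm:max}
With the labeling \eqref{eq:m}, the following are equivalent for a basis $B$.
\begin{compactenum}
\item[a.] $B$ is not maximal in $\Int(\Psi)$.
\item[b.] $m_B$ is not maximal in $\F(\Psi)$.
\item[c.] There is a basis $B'$ with $B\leg B'$ and $|IP(B)|<|IP(B')|$.
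\end{compactenum}
\end{thm}

\begin{proof}
Lemma~\ref{lemma:standard} shows that a implies c, and Theorem~\ref{thm:main} shows that b implies c.

Assume c and let $a=a(B)$. Then $a(B')<a$, so $a\ge2$ and $B'$ does not contain $[a-1]$. Put $B^+=(B\setminus\{a-1\})\cup\{a\}$. As increasing lists, $B^+$ and $B$ differ only in position $a-1$. In that position $B^+$ has the entry $a$, and $B'$ has an entry at least $a$. Hence $B^+\leg B'$, and $B^+$ is a basis.

Now $IP(B^+)=IP(B)\cup\{a\}$, which gives a. If $B=B_0$, then $m_B=1$. Otherwise, passing to $B^+$ lowers $a_1$ by one, so $m_{B^+}=x_{v_1}m_B$. In both cases $m_B$ properly divides $m_{B^+}$, which gives b.
\end{proof}

This recovers the application in \cite{Samper}, which is also a special case of \cite{Schweig}.

\begin{cor}
If the shifted complex $\Psi$ is the independence complex of a matroid, that is, a Schubert matroid, then $\F(\Psi)$ is pure and has $h_i$ monomials of degree $i$.
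\end{cor}

\begin{proof}
The count follows from (ii) and Lemma~\ref{lemma:standard}. By Gale's theorem \cite{Gale}, an ordered matroid has a basis $B'$ with $B\leg B'$ for all bases $B$. By \eqref{eq:IP}, $m_{B'}$ has the largest degree in $\F(\Psi)$. By Theorem~\ref{thm:max}, no monomial of smaller degree is maximal.
\end{proof}

\section{Questions and remarks}

\subsection{Questions}
\begin{compactitem}
\item Does Conjecture 7.4 of \cite{Samper} become true if (iii-I) is replaced by the requirement that $B$ be maximal in $\Int(\Psi)$ whenever $m_B$ is maximal in $\F(\Psi)$? Theorems~\ref{thm:main} and~\ref{thm:max} answer this affirmatively for pure shifted complexes. The amended statement still implies Conjecture~\ref{conj:Stanley}, because all maximal bases in the internal order of a matroid have the same number of passive elements \cite{LV,Dall}.
\end{compactitem}

\subsection{Remarks}
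\begin{compactitem}
\item The complex in Theorem~\ref{thm:false} is a matroid of rank $3$. It therefore also contradicts the claim in \cite{Samper} that Conjecture 7.4 holds for matroids of rank at most $4$. The conjecture and theorems of \cite{KS} make no mention of the internal order and are not affected.

\item Dall \cite{Dall} proved that the internal order of an internally perfect matroid is itself the divisibility poset of a pure multicomplex. He also showed that uniform matroids of rank at least $3$ and corank at least $2$ are not internally perfect. Theorem~\ref{thm:local} shows that for these matroids, adding relations to the internal order cannot produce a labeling that satisfies (ii).

\item In the language of partitions, the numbers $v_j-d-1$ and $d-a_j$ are the Frobenius coordinates of the partition attached to $B$, and $k$ is the side of its Durfee square. The labeling \eqref{eq:m} is nevertheless different from Samper's. The basis of Example~\ref{ex:seven} corresponds to the partition $(7,7,5,5,3,2,1)$, to which \cite{Samper} assigns the monomial $x_9^3x_{10}x_{13}^2x_{14}$.
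\end{compactitem}

\end{document}
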